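\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{microtype}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}

\title{A short proof of automatic continuity for homeomorphism groups of marked manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mann's theorem that $\Homeo(M,X)$ has automatic continuity when $M$ is a compact manifold or the interior of one, and $X$ is a finite set, a tame Cantor set, or a union of the two. A single statement about cones handles interior points, boundary points, ends and marked points, and the compact case is proved rather than assumed. We also show that tameness, which is implicit in the original argument, cannot be dropped.
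\end{abstract}

\maketitle

\section{Introduction}

A topological group has \emph{automatic continuity} if all of its homomorphisms to separable groups are continuous. For homeomorphism groups of compact manifolds, this property was established by Rosendal and Solecki \cite{RS} in dimension one, by Rosendal \cite{Ros} in dimension two, and by Mann \cite{Mann1} in general; see also the account in \cite{RSu}. In \cite{Mann2}, Mann extended it to interiors of compact manifolds, and to the group $\Homeo(M,X)$ of homeomorphisms preserving a finite set or Cantor set $X$. The purpose of this note is to prove these results by one short argument.

Like the earlier proofs, ours verifies the following condition from \cite{RS}, which implies automatic continuity by \cite[Prop.~2]{RS}.

\begin{definition}
A subset $W$ of a group $G$ is \emph{$\sigma$-syndetic} if $G=\bigcup_{i\in\N}g_iW$ for some $g_i\in G$. A topological group is \emph{Steinhaus} if there is a $k$ such that $W^k$ is a neighborhood of the identity for every symmetric $\sigma$-syndetic set $W$.
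\end{definition}

Manifolds are topological, of dimension $n\ge1$, and compact manifolds may have boundary. A \emph{chart} is an open set identified with $\E$, where $\E$ stands for $\R^n$ or the half-space $\{x_n\ge0\}$. Let $C\subset[0,1]$ be the middle-thirds Cantor set, placed on the $x_1$-axis. We call $X\subset M$ \emph{tame} if it is a disjoint union of finitely many pieces, each equal to $\{0\}$ or to $C$ in some chart.

\begin{theorem}\label{thm:main}
Suppose that $M$ is a compact manifold or the interior of one, and that $X\subset M$ is a finite (possibly empty) set, a tame Cantor set, or a union of the two. Then $\Homeo(M,X)$, with the compact-open topology, is Steinhaus. In particular, it has automatic continuity.
\end{theorem}

This is \cite[Theorem 1.1]{Mann2}, except that the word ``tame'' does not appear there. Every Cantor set in a $1$-manifold or in the interior of a surface is tame (see \cite[Ch.~13]{Moise}). In higher dimensions the hypothesis is used tacitly in \cite{Mann2}, where $X$ is covered by small balls whose boundaries avoid $X$; coverings by small disjoint balls are the classical criterion for tameness \cite{Bing,Osborne}. We show in Section~\ref{sec:mcg} that \emph{without this hypothesis the statement is false}, already for $M=S^3$.

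The proof in \cite{Mann2} quotes the compact case and adds separate arguments for the ends and for the Cantor set. It also needs homeomorphisms supported on unions of annuli to be bounded products of commutators there. This is delicate, since a Dehn twist is not a product of commutators in its annulus; see the correction \cite{Mann3}, and the Eilenberg--Mazur swindle used for surfaces by Bestvina, Domat and Rafi \cite{BDR}.

We make two simplifications. First, we factor a homeomorphism of an end by an induction whose terms are commutators from the start (Lemma~\ref{lem:factor}). No isotopies and no results on commutator length are then needed. Second, we regard \emph{every} small piece of $(M,X)$ as an end, by puncturing it at a fixed point. The theorem thus reduces to one statement, Proposition~\ref{prop:cone}. The only substantial result we quote in its proof is Edwards--Kirby fragmentation.

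The other ideas are borrowed. The diagonal argument, and the use of density to move supports, come from \cite{RS,Ros,Mann1}. The pigeonhole argument with almost disjoint sets is from \cite{RS}, and was applied to ends in \cite{Mann2}. Factoring along two interleaved families of annuli appears in \cite{LM}, and commutators with a displacing map go back at least to Anderson \cite{Anderson}. The closest relative of Proposition~\ref{prop:cone} is the reduction to telescoping neighborhoods in \cite{BDR}, where Cantor-type ends are likewise treated by first arranging a fixed point.

\section{Mapping class groups and wild Cantor sets}\label{sec:mcg}

The Steinhaus property passes to quotient groups, because $\sigma$-syndetic sets pull back and quotient maps are open. So we recover the application made in \cite{Mann2}.

\begin{corollary}
For $M$ and $X$ as in Theorem~\ref{thm:main}, the mapping class group $\Homeo(M,X)/\Homeo_0(M,X)$ is Steinhaus.
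\end{corollary}

The next two examples, which are not used later, show that the theorem and the corollary fail for general Cantor sets. Their mechanism is that of \cite[Section 2]{Mann2}, which follows \cite[Example 1.4]{Ros2}. Suppose that $\rho\colon\Homeo(M,X)\to(\Z/2)^\N$ is a continuous homomorphism, and that there are elements $\tau_k\to\id$ with $\rho(\tau_k)=(0,\dots,0,1,1,\dots)$. Choose a linear functional $\lambda$ on $(\Z/2)^\N$ that kills the finitely supported sequences but not $(1,1,\dots)$. Then $\lambda\rho(\tau_k)=1$ for all $k$. So $\lambda\rho$ is a discontinuous homomorphism to $\Z/2$, and it factors through the mapping class group.

\begin{example}
We use two classical facts about Antoine's necklaces, which are Cantor sets in $S^3$. No $2$-sphere in the complement of a necklace separates it (\cite{Antoine}; see \cite[Remark 1.9]{GR}). There are necklaces $A_1,A_2,\dots$ such that no homeomorphism of $S^3$ carries one to another \cite[Cor.~1]{Sher}.

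Take disjoint closed round balls $B_k\subset\R^3$ shrinking to a point $p$ outside all of them. Inside $B_k$ place two translates $A_k^0,A_k^1$ of a scaled copy of $A_k$, in disjoint smaller balls, and let $\sigma_k$ be a homeomorphism supported in $B_k$ that exchanges them. Then $X=\{p\}\cup\bigcup_k(A_k^0\cup A_k^1)$ is a Cantor set.

Two distinct points of $X$ are separated by a $2$-sphere in $S^3-X$ exactly when they do not lie in the same necklace. Hence $\Homeo(S^3,X)$ permutes the necklaces, and it must preserve each pair $\{A_k^0,A_k^1\}$. Let $\rho$ record which pairs are exchanged, and put $\tau_k=\prod_{j\ge k}\sigma_j$.
\end{example}

\begin{example}
A Cantor set in a surface can also fail to be tame by touching the boundary. In a closed disc $M$, take disjoint half-discs $B_k$ along $\partial M$, shrinking to a point $p$ monotonically from one side. Identify $B_k$ minus its two corners with $\R\times[0,1]$, where $\R\times\{0\}\subset\partial M$. Let $X$ be the closure of the union of the sets $\Z\times\frac12C\subset B_k$. This is a Cantor set.

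The accumulation points of $X\cap\partial M$ are the corners and $p$. They form a monotone sequence together with its limit, so $\Homeo(M,X)$ fixes each of them. It therefore translates each set $\Z\times\{0\}\subset B_k$; let $\rho$ record these translations mod $2$. Put $\tau_k=\prod_{j\ge k}\sigma_j$, where $\sigma_j$ is supported on $B_j$ and translates $\R\times[0,\frac12]$ by $1$.
\end{example}

\section{General tools}

From now on $M$ and $X$ are as in Theorem~\ref{thm:main}, and $G=\Homeo(M,X)$. This is a Polish group. We write $[a,b]=aba^{-1}b^{-1}$, and a \emph{commutator in $H$} means an element $[a,b]$ with $a,b\in H$. The three tools in this section are standard.

\begin{lemma}\label{lem:baire}
If $W\subset G$ is symmetric and $\sigma$-syndetic, then so is $W^2$, and $\overline{W^2}$ is a neighborhood of the identity.
\end{lemma}

\begin{proof}
The set $W^2$ is symmetric and contains a translate of $W$. By Baire's theorem $\overline W$ contains a nonempty open set $V$, and $V^{-1}V\subset\overline{W^2}$.
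\end{proof}

The second tool is the diagonal argument of \cite{Ros,Mann1}, in algebraic form. Direct products are unrestricted.

\begin{lemma}\label{lem:diag}
Let $W\subset G$ be symmetric and $\sigma$-syndetic. Let $H_1,H_2,\dots$ be subgroups of $G$, and let $t_1,t_2,\dots$ lie in a single translate $gW$. Suppose that the groups $t_jH_jt_j^{-1}$ are the factors of a direct product contained in $G$. Then for some $j$, every commutator in $H_j$ lies in $W^{10}$.
\end{lemma}

\begin{proof}
The set $V=gWg^{-1}$ is symmetric and $\sigma$-syndetic, say $G=\bigcup_ig_iV$. We claim that for any direct product $P=\prod_{i\in\N}P_i$ contained in $G$, the set $V^2\cap P$ projects onto some factor $P_i$. Indeed, some $g_iV\cap P$ projects onto $P_i$. Otherwise we could pick $x_i\in P_i$ outside the projection of $g_iV\cap P$ for each $i$, and then $(x_i)$ would lie in no $g_iV$. The elements $u^{-1}v$ with $u,v\in g_iV\cap P$ lie in $V^2$, and this proves the claim.

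Put $H_j'=t_jH_jt_j^{-1}$. Partition $\N$ into infinite sets $\Lambda_1,\Lambda_2,\dots$, and let $P_i=\prod_{j\in\Lambda_i}H_j'$ and $P=\prod_iP_i$. Using the claim twice, find $i$ such that $V^2\cap P$ projects onto $P_i$, and then $j\in\Lambda_i$ such that $V^2\cap P_i$ projects onto $H_j'$. Given $a,b\in H_j'$, choose $a'\in V^2\cap P$ with projection $a$ in $P_i$, and $b'\in V^2\cap P_i$ with projection $b$ in $H_j'$. In each factor $H_l'$ with $l\neq j$, one of $a',b'$ is trivial. Hence $[a,b]=[a',b']\in V^8$. So the commutators in $H_j$ lie in $t_j^{-1}gW^8g^{-1}t_j\subset W^{10}$.
\end{proof}

\begin{theorem}[Edwards--Kirby \cite{EK}]\label{thm:EK}
Let $O_0,\dots,O_m$ be an open cover of $M$ with $M-O_0$ compact. Every $f\in\Homeo(M)$ close enough to the identity is a product $f_0f_1\cdots f_m$, where $f_i\in\Homeo(M)$ has support in $O_i$, and this support is compact for $i\ge1$.
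\end{theorem}

This is the usual fragmentation lemma, and it is read off from \cite[Theorem 5.1]{EK} as follows. Fix a compact set $K$ in an open set $O$, and a closed set $L$ with a neighborhood $L'$. By that theorem, any $f$ near the identity which is the identity on $L'$ can be written as $hg$, where $g$ has compact support in $O$, and $h$ is near the identity and fixes $K\cup L$ pointwise. Choose compact sets $K_i\subset O_i$, $i\geq 1$, whose interiors cover $M-O_0$, and apply this to slight enlargements of $K_m,\dots,K_1$ in turn. The remaining factor $f_0$ is the identity on $\bigcup K_i$.

\section{First case: homeomorphisms supported in cones}

Let $\hat M$ be $M$ if $M$ is compact, and its one-point compactification $M\cup\{\infty\}$ otherwise. The group $G$ acts on $\hat M$, and supports are now taken in $\hat M$. Fix a set $Z\subset\R-\Z$ that meets each interval $(k,k+1)$, $k\in\Z$, in a Cantor set.

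\begin{definition}
A \emph{cone} is an open subset of $\hat M$ identified with $N\times(-\infty,+\infty]$, where $N$ is a compact manifold and $N\times\{+\infty\}$ is collapsed to a point, called the \emph{tip}. We require that $N\times\R$ lie in $M$, and that it meet $X$ either not at all or in a set $\{y\}\times Z$.
\end{definition}

\begin{proposition}\label{prop:cone}
Let $D$ be a finite disjoint union of cones, and let $\Gamma$ be the group of elements of $G$ that have support in $D$ and fix the tips. If $W\subset G$ is symmetric and $\sigma$-syndetic, and $\Gamma\subset\overline W$, then $\Gamma\subset W^{40}$.
\end{proposition}

Removing the tips from $D$ leaves a product $N\times\R$, with $N$ compact, that meets $X$ in $Y\times Z$ for a finite set $Y$. Call the $\R$-coordinate the \emph{height}. Then $\Gamma$ is just the group of homeomorphisms of $N\times\R$ that preserve $Y\times Z$ and are the identity below some height. Indeed, such a map is proper and preserves each component of $N\times\R$, so it extends over the tips.

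For $J\subset\R$, let $\Gamma(J)$ consist of the elements of $\Gamma$ that are the identity outside $N\times J$. If $J_1,J_2,\dots$ is a locally finite family of disjoint closed subsets of a half-line $[r,\infty)$, then $\Gamma$ contains the direct product $\prod_j\Gamma(J_j)$.

A \emph{slide} is an element of $\Gamma$ of the form $\id_N\times s$; we denote it by $s$. For any integers $p<q$ and $p'<q'$ there is an increasing homeomorphism $[p,q]\to[p',q']$ respecting $Z$, since $Z$ meets the interior of each interval in a Cantor set. By concatenating such maps, we can send any increasing sequence of integers to any other by a slide.

Following \cite{BDR}, we call a subset of $\R$ a \emph{brick} if it is a union $I_1\cup I_2\cup\cdots$ of disjoint nondegenerate compact intervals with integer endpoints, listed in increasing order. The proposition is immediate from the next two lemmas.

\begin{lemma}\label{lem:factor}
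For each $h\in\Gamma$ there are bricks $A$ and $A'$ such that $h$ is the product of a commutator in $\Gamma(A)$ and a commutator in $\Gamma(A')$.
\end{lemma}

\begin{proof}
We begin with a claim. \emph{Let $p<q$ be integers, and let $h\in\Gamma$ be the identity at heights $\le p+1$. Then for some $r$, a commutator in $\Gamma([p,r])$ agrees with $h$ at heights $\le q$.}

Take a slide $s\in\Gamma([p,q+1])$ with $s(p+1)=q$. Then $sh^{-1}s^{-1}$ is the identity at heights $\le q$, so $[h,s]$ agrees with $h$ there. Moreover, $[h,s]=(hsh^{-1})s^{-1}$ has compact support in $N\times[p,\infty)$. The same construction with $q+1$ in place of $q$ gives an element $a\in\Gamma$, with compact support in $N\times[p,\infty)$, that agrees with $h$ on the support of $s$. Thus $asa^{-1}=hsh^{-1}$, and $[a,s]=[h,s]$ is the required commutator.

Now put $h_0=h$, and choose integers $p_0<p_1$ such that $h_0$ is the identity at heights $\le p_0+1$. Suppose that $p_{i-1}<p_i$ are given, and that $h_{i-1}$ is the identity at heights $\le p_{i-1}+1$. The claim gives an integer $p_{i+1}>p_i+1$ and a commutator $c_i$ in $\Gamma([p_{i-1},p_{i+1}-1])$ such that $h_i=h_{i-1}^{-1}c_i$ is the identity at heights $\le p_i+1$. So the induction continues.

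The intervals $[p_{i-1},p_{i+1}-1]$ with $i$ odd form a brick $A$, and those with $i$ even form a brick $A'$. Hence $c=c_1c_3c_5\cdots$ is a commutator in $\Gamma(A)$, and $c'=c_2c_4c_6\cdots$ is a commutator in $\Gamma(A')$. Since $h_{i-1}c_{i+1}=h_{i-1}h_ih_{i+1}=c_ih_{i+1}$, we have
\[
h\,c_2c_4\cdots c_{2i}=c_1c_3\cdots c_{2i-1}\,h_{2i}.
\]
At any given point both sides stabilize as $i\to\infty$, and we obtain $hc'=c$. So $h=c\,(c')^{-1}$, and the inverse of a commutator is a commutator.
\end{proof}

\begin{lemma}\label{lem:brick}
Let $W$ be as in Proposition~\ref{prop:cone}, and let $A=I_1\cup I_2\cup\cdots$ be a brick. Then every commutator in $\Gamma(A)$ lies in $W^{20}$.
\end{lemma}

\begin{proof}
Write $A_k=\bigcup_{i\ge k}I_i$. We apply Lemma~\ref{lem:diag} once to the tails $A_k$ and once to a bounded interval.

\medskip
\noindent\textit{Step 1: some tail.}
For each real $\alpha\in[1,2)$ choose a slide $s_\alpha$ such that
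\[
s_\alpha(I_i)=\bigl[\,2\lfloor2^i\alpha\rfloor,\ 2\lfloor2^i\alpha\rfloor+1\,\bigr]\quad\text{for all }i.
\]
If $\alpha\ne\beta$, then $s_\alpha(A)$ and $s_\beta(A)$ share only finitely many intervals. As $[1,2)$ is uncountable, there are distinct $\alpha_1,\alpha_2,\dots$ for which the slides $t_j=s_{\alpha_j}$ lie in one translate $gW$. Choose $k_j$ so large that $J_j=t_j(A_{k_j})$ misses $t_l(A)$ for all $l<j$. The sets $J_j$ are disjoint and made up of intervals $[2k,2k+1]$, so they form a locally finite family. Since $t_j\Gamma(A_{k_j})t_j^{-1}=\Gamma(J_j)$, Lemma~\ref{lem:diag} gives a $k$ such that all commutators in $\Gamma(A_k)$ lie in $W^{10}$.

\medskip
\noindent\textit{Step 2: the rest.}
Let $I$ be a nondegenerate compact interval with integer endpoints containing $A-A_k$. For each $j$, the set
\[
\{\,t\in G: t(N\times I)\subset N\times(4j,4j+3)\,\}
\]
is open and contains a slide. Since $\Gamma\subset\overline W$, it contains some $u_j\in W$. Then $u_j\Gamma(I)u_j^{-1}\subset\Gamma([4j,4j+3])$. By Lemma~\ref{lem:diag}, all commutators in $\Gamma(I)$ lie in $W^{10}$.

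\medskip
Finally, $\Gamma(A)=\Gamma(A-A_k)\times\Gamma(A_k)$. So a commutator in $\Gamma(A)$ is the product of one in $\Gamma(I)$ and one in $\Gamma(A_k)$.
\end{proof}

\section{General case}

It remains to cover $\hat M$ by a bounded number of families of small disjoint cones. The tips will be allowed to depend on the homeomorphism.

\begin{lemma}\label{lem:tip}
Let $B\subset M$ be an open set identified with the open unit ball of $\E$, and let $f\in G$ have support in $B$. Assume that either
\begin{enumerate}
\item $X\cap B$ is empty or equal to $\{0\}$, or
\item $X\cap B=C-\{1\}$, and $f$ has support in $\{|x|<\frac12\}$.
\end{enumerate}
Then $B$ has the structure of a cone whose tip is fixed by $f$.
\end{lemma}

\begin{proof}
In case (1), we may assume that $f(0)=0$. This is automatic if $X\cap B=\{0\}$. If $X\cap B$ is empty, then $f$ fixes a point of $B$, which can be taken on $\partial M$ when $B$ is a half-ball, and we move that point to the origin. Polar coordinates now make $B$ a cone, with $N$ a sphere or hemisphere.

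In case (2), if $n=1$ or $\E$ is a half-plane, then $f$ is an increasing map of the $x_1$-axis, so it fixes the leftmost point $0$ of $C$. Otherwise we change coordinates. Rotate the closed ball with diameter $[0,\frac79]$ by a half-turn in the $(x_1,x_2)$-plane, and damp the rotation out in a thin shell missing $X$. This moves the point $\frac79\in C$, which is fixed by $f$, to the origin. In either situation we now have $f(0)=0$, and $X\cap B-\{0\}$ is a closed, perfect, nowhere dense subset of the radius $(0,1)$ that accumulates at both ends. Such a set is carried to $Z$ by a decreasing homeomorphism $(0,1)\to\R$. Use polar coordinates, with this map as the height.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a metric on $\hat M$ and a cover of $M$ by finitely many charts, say $\nu$ of them. (If $M$ is the interior of $\bar M$, restrict a finite atlas of $\bar M$.) Put $m=\nu(n+1)$. Let $W\subset G$ be symmetric and $\sigma$-syndetic. We show that $W^{80(m+2)}$ is a neighborhood of the identity.

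By Lemma~\ref{lem:baire}, there is an $\epsilon>0$ such that $\overline{W^2}$ contains every element of $G$ that moves each point by less than $\epsilon$. Call a set \emph{small} if its diameter is less than $\epsilon$. Applying Proposition~\ref{prop:cone} to $W^2$ gives:
\begin{itemize}
\item[$(*)$] If $f\in G$ has support in a finite disjoint union of small cones and fixes their tips, then $f\in W^{80}$.
\end{itemize}

\medskip
\noindent\textit{Covering $X$ and the ends.}
Let $u=3^{-k}$, with $k$ large. In its chart, each Cantor piece of $X$ is a union of $2^k$ translates of $uC$, any two at distance at least $u$. Let $\mathcal L$ and $\mathcal R$ be the families of open balls of radius $u$ centered at the left and right endpoints, respectively, of all these translates. Add to $\mathcal L$ a ball of radius $u$ about each isolated point of $X$. If $M$ is noncompact, add also a small cone with tip $\infty$ whose closure misses $X$; it is obtained from a collar of $\partial\bar M$.

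For large $k$, each of $\mathcal L$ and $\mathcal R$ consists of disjoint small sets. After rescaling, and reflecting in the case of $\mathcal R$, each ball meets $X$ in $\{0\}$ or $C-\{1\}$. Let $O_0$ be the union of the concentric balls of radius $u/2$ and the cone at $\infty$. For large $k$ this is a disjoint union. It contains $X$, and $K=M-O_0$ is compact.

\medskip
\noindent\textit{Covering the rest.}
Write $K$ as a union of $\nu$ compact sets, one in each of the fixed charts. In each chart, and for $j=0,\dots,n$, consider the grid of open cubes cut out by the hyperplanes
\[
x_l\in\delta\Bigl(\Z+\frac j{n+1}\Bigr),\qquad l=1,\dots,n.
\]
Every point lies in a cube of at least one grid, since each of its $n$ coordinates rules out at most one $j$. Intersect the cubes with $\E$, and keep those that meet the given compact set. For $\delta$ small enough, these are small and miss $X$. We obtain open sets $O_1,\dots,O_m$ covering $K$, each a finite disjoint union of small balls and half-balls that miss $X$.

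\medskip
\noindent\textit{Conclusion.}
Let $f\in G$ be close to the identity, and write $f=f_0f_1\cdots f_m$ as in Theorem~\ref{thm:EK}. The factors $f_1,\dots,f_m$ fix $X$ pointwise, so all the factors lie in $G$. Each $f_i$ fixes a point in every component of $O_i$, so it preserves these components, and its restriction to any one of them extends by the identity to an element of $G$.

For $i\ge1$, Lemma~\ref{lem:tip} makes each component of $O_i$ a cone whose tip is fixed by $f_i$. So $f_i\in W^{80}$ by $(*)$. Write $f_0=f_{\mathcal L}f_{\mathcal R}$, by sorting the components of $O_0$ according to the family they came from. By Lemma~\ref{lem:tip} again, and since $G$ fixes $\infty$, the members of $\mathcal L$ are cones whose tips are fixed by $f_{\mathcal L}$. The same holds for $\mathcal R$ and $f_{\mathcal R}$. So both factors lie in $W^{80}$, and $f\in W^{80(m+2)}$.
\end{proof}

\begin{thebibliography}{99}

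\bibitem{Anderson} R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

\bibitem{Antoine} L.~Antoine, \emph{Sur l'hom\'eomorphie de deux figures et de leurs voisinages}, J. Math. Pures Appl. 4 (1921), 221--325.

\bibitem{BDR} M.~Bestvina, G.~Domat and K.~Rafi, \emph{Classification of stable surfaces with respect to automatic continuity}, arXiv:2411.12927.

\bibitem{Bing} R.~H. Bing, \emph{Tame Cantor sets in $E^3$}, Pacific J. Math. 11 (1961), 435--446.

\bibitem{EK} R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem{GR} D.~J. Garity and D.~D. Repov\v{s}, \emph{Free groups as end homogeneity groups of $3$-manifolds}, arXiv:2203.06381.

\bibitem{LM} F.~Le Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. 50 (2018), 46--62.

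\bibitem{Mann1} K.~Mann, \emph{Automatic continuity for homeomorphism groups and applications}, with an appendix with F.~Le Roux, Geom. Topol. 20 (2016), 3033--3056.

\bibitem{Mann2} K.~Mann, \emph{Automatic continuity for homeomorphism groups of noncompact manifolds}, arXiv:2003.01173. Published as \emph{Automatic continuity for homeomorphism groups and big mapping class groups}, Michigan Math. J. 74 (2024), 215--224. Our comments and numbering refer to the arXiv version.

\bibitem{Mann3} K.~Mann, \emph{On factoring homeomorphisms}, note, \url{https://e.math.cornell.edu/people/mann/papers/Factoring_diffeos.pdf}.

\bibitem{Moise} E.~E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

\bibitem{Osborne} R.~P. Osborne, \emph{Embedding Cantor sets in a manifold. I. Tame Cantor sets in $E^n$}, Michigan Math. J. 13 (1966), 57--63.

\bibitem{Ros} C.~Rosendal, \emph{Automatic continuity in homeomorphism groups of compact $2$-manifolds}, Israel J. Math. 166 (2008), 349--367.

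\bibitem{Ros2} C.~Rosendal, \emph{Automatic continuity of group homomorphisms}, Bull. Symbolic Logic 15 (2009), 184--214.

\bibitem{RS} C.~Rosendal and S.~Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. 162 (2007), 349--371.

\bibitem{RSu} C.~Rosendal and L.~C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\bibitem{Sher} R.~B. Sher, \emph{Concerning wild Cantor sets in $E^3$}, Proc. Amer. Math. Soc. 19 (1968), 1195--1200.

\end{thebibliography}

\end{document}
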